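\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\pf{\noindent{\bf Proof.} }
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\RR{{\mathcal R}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\n{\mathbf{n}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\ud{\mathrm{d}}

\begin{document}

\title{\Large\bf Mean curvature and the small-time expansion of the spectral heat content for isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a four-term small-time expansion of the spectral heat content for every isotropic L\'evy process of unbounded variation on a bounded $C^{1,1}$ open set in $\R^d$, $d\ge2$. The known volume and surface area terms are followed by a renormalized nonlocal perimeter and by the integral of the mean curvature. The coefficients are explicit, the remainder is negligible with respect to the square of the surface area term, and no scaling condition is imposed. For processes of bounded variation, the same formula holds with remainder $O(t^2)$. We also determine the leading term of the heat loss on Lipschitz sets for all L\'evy processes of unbounded variation, with no symmetry assumption.
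\end{abstract}

\section{Introduction}\label{section:introduction}

Suppose that a bounded open set $D\subset\R^d$ starts at unit temperature, that its complement is held at temperature zero, and that heat is carried by a stochastic process $X$. The heat left in $D$ at time $t$ is the spectral heat content (SHC) $Q_D^X(t)$. A basic question is which geometric features of $D$ can be read from the \textit{heat loss} $|D|-Q_D^X(t)$ as $t\to0$. For Brownian motion, van den Berg and Davies \cite{vdBD89} showed that the leading term gives the surface area $|\partial D|$, and van den Berg and Le Gall \cite{vdBLG94} showed, for $C^3$ boundaries, that the next term gives the integral of the mean curvature.

For jump processes in dimension $d\ge2$, the leading term of the heat loss has been found in increasing generality. Processes of bounded variation were treated in \cite{GPS19}, and isotropic stable processes on $C^{1,1}$ sets in \cite{Val17,PS22}. Kobayashi and Park \cite[Theorem 3.1]{KP} proved that if $D$ is $C^{1,1}$ and $X$ is an isotropic L\'evy process whose characteristic exponent $\psi$ varies regularly at infinity with index $\alpha\in(1,2]$, then
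\begin{equation}\label{eqn:KP}
|D|-Q_D^X(t)=|\partial D|\,\E[\overline Y^{(\alpha)}_1]\,\psi^{-1}(1/t)^{-1}+o\big(\psi^{-1}(1/t)^{-1}\big),
\end{equation}
where $\overline Y^{(\alpha)}$ is the running supremum of a symmetric $\alpha$-stable process on the line. Lee and Park \cite{LP} then found the leading term for symmetric L\'evy processes whose L\'evy densities are comparable to a radial function with a weak lower scaling property. Sarkar \cite{Sarkar} found it for isotropic processes, not necessarily Markovian, under a tail condition. Both theorems concern $C^{1,1}$ sets, and both stop at the leading term. One further term is known for stable processes on an interval \cite{P21} and for subordinate killed Brownian motions \cite{PS19}, which are different processes from those studied here. To our knowledge, no curvature term has been identified for a killed L\'evy process with jumps.

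This paper makes two contributions. The first and main one is Theorem \ref{thm:main}, which gives the next two terms for every isotropic L\'evy process of unbounded variation. Under exactly the hypotheses of \eqref{eqn:KP}, it reduces the remainder to $o(\psi^{-1}(1/t)^{-2})$; see Corollary \ref{cor:RV}. For the isotropic $\alpha$-stable process with $\alpha\in(1,2]$, it reads
\begin{equation}\label{eqn:stable}
|D|-Q_D^X(t)=\frac{\alpha\Gamma(1-\frac1\alpha)}{\pi}|\partial D|\,t^{1/\alpha}+\PP_X(D)\,t-\frac{\HH(D)}{2\sin^2(\frac\pi\alpha)\,\Gamma(1+\frac2\alpha)}\,t^{2/\alpha}+o(t^{2/\alpha}),
\end{equation}
where $\PP_X(D)$ is a renormalized fractional perimeter and $\HH(D)$ is the integral over $\partial D$ of the sum of the principal curvatures. The theorem needs neither regular variation nor a L\'evy density, and it includes the Cauchy process. The second contribution, Theorem \ref{thm:Lipschitz}, gives the leading term on Lipschitz sets without isotropy, symmetry or the Markov property. It contains \cite[Theorem 2.1(1)]{LP} and \cite[Theorem 1.1]{Sarkar}, and it answers the question in \cite[Section 1.3]{Sarkar} about boundaries whose normal is only H\"older continuous.

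The proof of Theorem \ref{thm:main} goes as follows. We write the heat loss as the expected volume of the set of $x\in D$ for which $x+K_t\not\subset D$, where $K_t$ is the range of the process, and we expand this volume to second order in the size of $K_t$ (Lemmas \ref{lemma:volume}--\ref{lemma:rotation}). Expanding the volume of an intersection of translates and then applying a random walk identity is a method from the theory of Szeg\H{o} limit theorems. It is due to Kac \cite{Kac} and Widom \cite{Widom}, and Roccaforte \cite{Roc} carried it to the curvature term for smooth sets. First-order volume expansions for rough sets can be found in \cite{CLL,KR}.

In our setting, a second-order expansion is not enough. A single jump of size comparable to one occurs with probability of order $t$, so the expected Taylor remainder is in general of order $t$, which hides the curvature term in \eqref{eqn:stable} when $\alpha<2$. We therefore subtract from the remainder the sum of the remainders that the jumps would produce one at a time. The expectation of that sum is exactly linear in $t$, and it is the source of $\PP_X(D)$. Lemma \ref{lemma:clusters} shows that what is left, averaged over the direction of the largest jump, is small compared with the product of two lengths: the size of the path, and the size of the path with its largest jump removed. Lemma \ref{lemma:moments} bounds the mean of this product by the square of the leading term. The curvature coefficient is computed in Lemma \ref{lemma:fluctuation} from a version of Spitzer's identity \cite{Spitzer}.

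Section \ref{section:preliminaries} introduces the quantities that appear in the expansion. Section \ref{section:main} contains the statements and proofs, and Section \ref{section:examples} works out examples. The letter $C$ and the constants implied by $O(\cdot)$ depend only on $D$ and the law of $X$, and they may change from line to line.

\section{Preliminaries}\label{section:preliminaries}

Throughout, $d\ge2$, $B_s$ is the closed ball of radius $s$ centered at $0$, and ``rotation invariant'' means invariant under all orthogonal maps. All processes have c\`adl\`ag paths and start at $0$. For such a process $X$ in $\R^d$, let $X_t^*=\sup_{s\le t}|X_s|$ and let $K_t$ be the closure of $\{X_s:0\le s\le t\}$. The SHC of a bounded open set $D$ is
\[
Q_D^X(t)=\int_D\P(\tau_D^{x+X}>t)\,\ud x,\qquad \tau_D^{x+X}=\inf\{s>0:x+X_s\notin D\}.
\]

A L\'evy process with L\'evy measure $\nu$ has bounded variation if and only if it has no Gaussian part and $\int(|y|\wedge1)\nu(\ud y)<\infty$ (\cite[Theorem 21.9]{Sato}). We record two standard estimates.

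\begin{lemma}\label{lemma:standard}
Every L\'evy process satisfies $\E[(X_t^*)^2\wedge1]=O(t)$. If it has unbounded variation, then $t^{-1}\E[X_t^*\wedge1]\to\infty$ as $t\to0$.
\end{lemma}
\pf
A jump larger than $1$ occurs by time $t$ with probability $O(t)$. Without these jumps, $X$ is a drift plus a square integrable martingale, so Doob's inequality gives the first claim. If there is a Gaussian part, then $t^{-1/2}X_t$ converges in law to a nonzero Gaussian vector, so $\liminf_{t\to0}t^{-1/2}\E[X_t^*\wedge1]>0$. If $\int(|y|\wedge1)\nu(\ud y)=\infty$, integrate the inequality $\P(X_t^*>u)\ge1-e^{-t\nu(|y|>2u)}$ over $u\in(0,1)$, divide by $t$, and use Fatou's lemma.
\qed

If $X$ is an isotropic L\'evy process, then $\E[e^{i\xi\cdot X_t}]=e^{-t\psi(|\xi|)}$, where
\[
\psi(|\xi|)=a|\xi|^2+\int_{\R^d}(1-\cos(\xi\cdot y))\,\nu(\ud y),
\]
$a\ge0$, and $\nu$ is rotation invariant. Let $Y$ be one coordinate of $X$, and let
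\[
\chi(u)=u^+\wedge1.
\]
\textit{When $\E|X_1|<\infty$, we also allow the choice $\chi(u)=u^+$.} Define
\begin{equation}\label{def:MN}
m(t)=\E[\chi(Y_t)],\qquad M(t)=\int_0^t\frac{m(u)}u\,\ud u,\qquad N(t)=\frac12\iint_{u,v>0,\ u+v\le t}\frac{m(u)m(v)}{uv}\,\ud u\,\ud v.
\end{equation}
These are finite because $m(t)=O(\sqrt t)$ as $t\to0$. Since $\chi$ is subadditive, $m(2u)\le2m(u)$, and so $M(t)\le2M(t/2)$. Hence
\begin{equation}\label{eqn:MN}
\tfrac18M(t)^2\le\tfrac12M(t/2)^2\le N(t)\le\tfrac12M(t)^2.
\end{equation}
The three functions are explicit in terms of $\psi$. Indeed, the symmetry of $Y_t$ and the identity $|x|\wedge1=\frac2\pi\int_0^\infty(1-\cos x\xi)(1-\cos\xi)\xi^{-2}\ud\xi$ give
\begin{equation}\label{eqn:Fourier}
m(t)=\frac1\pi\int_0^\infty\big(1-e^{-t\psi(\xi)}\big)\frac{1-\cos\xi}{\xi^2}\,\ud\xi .
\end{equation}
For $\chi(u)=u^+$, the same formula holds with $\cos\xi$ deleted.

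We write $\psi\in\RR_\alpha(\infty)$ if $\psi$ is regularly varying at infinity with index $\alpha$. For $\alpha>0$, an asymptotic inverse $\psi^{-1}$ then belongs to $\RR_{1/\alpha}(\infty)$ and satisfies $t\psi(\psi^{-1}(1/t))\to1$ as $t\to0$ (\cite[Theorem 1.5.12]{BGT}).

A bounded open set $D$ is Lipschitz (respectively, $C^{1,1}$) if near each boundary point it is, in suitable orthonormal coordinates, the region above the graph of a Lipschitz function (respectively, a function with Lipschitz gradient). Let $S$ be the surface measure, $|\partial D|=S(\partial D)$, and $\n=\n(z)$ the outward unit normal.

Let $D$ be $C^{1,1}$, and let $b$ be the signed distance to $\partial D$, negative in $D$. We use the following standard facts (see \cite[Section 4]{Federer}). There is $R>0$ such that $b$ has a Lipschitz gradient on $\{|b|<R\}$, and $(z,u)\mapsto z-u\n(z)$ is a bi-Lipschitz map of $\partial D\times(-R,R)$ onto this set, with $b(z-u\n(z))=-u$ and $\nabla b=\n$ on $\partial D$. By Rademacher's theorem, for $S$-a.e.\ $z$,
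\begin{equation}\label{eqn:Weingarten}
\n(\zeta)=\n(z)+W_z(\zeta-z)+o(|\zeta-z|)\quad\text{as }\zeta\to z,\ \zeta\in\partial D,
\end{equation}
where the matrices $W_z$ are symmetric and uniformly bounded, and $W_z\n(z)=0$. The Jacobian of the above map is $J_z(u)=\det(I-uW_z)$. Set
\[
\kappa(z)=\operatorname{tr}W_z,\qquad\HH(D)=\int_{\partial D}\kappa\,\ud S.
\]
Thus $\kappa$ is the sum of the principal curvatures, and it equals $(d-1)/r$ for a ball of radius $r$. Finally, define the \textit{renormalized perimeter}
\begin{equation}\label{def:P}
\PP_X(D)=\int_{\R^d}\left(|D\setminus(D-y)|-\int_{\partial D}\chi(y\cdot\n)\,\ud S\right)\nu(\ud y).
\end{equation}
The integrand is $O(|y|^2)$ near $0$ by \eqref{eqn:first order} below, so the integral converges absolutely.

\section{Main Results}\label{section:main}

Our main theorem is the following expansion.

\begin{thm}\label{thm:main}
Suppose that $D\subset\R^d$, $d\ge2$, is a bounded $C^{1,1}$ open set and that $X$ is an isotropic L\'evy process of unbounded variation. Then, as $t\to0$,
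\begin{equation}\label{eqn:main}
|D|-Q_D^X(t)=|\partial D|\,M(t)+\PP_X(D)\,t-\HH(D)\,N(t)+o(N(t)).
\end{equation}
For an isotropic L\'evy process of bounded variation, \eqref{eqn:main} holds with $O(t^2)$ in place of $o(N(t))$.
\end{thm}

Under regular variation, the curvature term takes a universal form.

\begin{corollary}\label{cor:RV}
Let $D$ be as in Theorem \ref{thm:main}, and let $X$ be an isotropic L\'evy process with $\psi\in\RR_\alpha(\infty)$, $\alpha\in(1,2]$. Then $\psi^{-1}(1/t)M(t)\to\alpha\Gamma(1-\frac1\alpha)/\pi$ as $t\to0$, and
\[
\lim_{t\to0}\psi^{-1}(1/t)^2\Big(|D|-Q_D^X(t)-|\partial D|M(t)-\PP_X(D)t\Big)=-\frac{\HH(D)}{2\sin^2(\frac\pi\alpha)\,\Gamma(1+\frac2\alpha)}.
\]
\end{corollary}
\pf
Put $\ell=\psi^{-1}(1/t)$, so that $t\ell\to0$, and fix $\alpha'\in(1,\alpha)$. By Potter's bounds (\cite[Theorem 1.5.6]{BGT}), there is $x_0>0$ such that $t\psi(\ell\zeta)\le C\zeta^{\alpha'}$ for $x_0/\ell\le\zeta\le1$ and small $t$. By dominated convergence,
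\[
\big(1-e^{-t\psi(\ell\zeta)}\big)\zeta^{-2}\1_{\{\zeta>x_0/\ell\}}\longrightarrow\big(1-e^{-\zeta^\alpha}\big)\zeta^{-2}\quad\text{in }L^1(0,\infty).
\]
The range $\xi\le x_0$ contributes $O(t)$ to \eqref{eqn:Fourier}. (For $\chi(u)=u^+$, note that $\int_0^{x_0}\psi(\xi)\xi^{-2}\ud\xi<\infty$ when $\E|X_1|<\infty$.) In the remaining range, substitute $\xi=\ell\zeta$ and remove the cosine by the Riemann--Lebesgue lemma. This gives
\[
\ell\,m(t)\to\frac1\pi\int_0^\infty\big(1-e^{-\zeta^\alpha}\big)\zeta^{-2}\ud\zeta=\frac{\Gamma(1-\frac1\alpha)}\pi .
\]
In particular $X$ has unbounded variation, since otherwise $m(t)\le t\int(|y|\wedge1)\nu(\ud y)+O(t)=O(t)$. Also, $m$ is regularly varying at $0$ with index $1/\alpha$. By Potter's bounds and dominated convergence,
\[
\frac{M(t)}{m(t)}\to\alpha,\qquad\frac{N(t)}{m(t)^2}\to\frac12\iint_{u,v>0,\ u+v\le1}(uv)^{\frac1\alpha-1}\ud u\,\ud v=\frac{\Gamma(\frac1\alpha)^2}{2\Gamma(1+\frac2\alpha)}.
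\]
Now apply Theorem \ref{thm:main} and the formula $\Gamma(\frac1\alpha)\Gamma(1-\frac1\alpha)=\pi/\sin(\frac\pi\alpha)$.
\qed

Since $\E[\overline Y_1^{(\alpha)}]=\int_0^1u^{-1}\E[(Y^{(\alpha)}_u)^+]\ud u=\alpha\Gamma(1-\frac1\alpha)/\pi$, the corollary contains \eqref{eqn:KP}. If only the leading term is wanted, much less is needed of both $D$ and $X$.

\begin{thm}\label{thm:Lipschitz}
Suppose that $D\subset\R^d$, $d\ge2$, is a bounded Lipschitz open set and that $X$ is a c\`adl\`ag process. Put
\[
L(t)=\int_{\partial D}\E\Big[\Big(\sup_{s\le t}X_s\cdot\n(z)\Big)\wedge1\Big]S(\ud z).
\]
\begin{enumerate}
\item[\rm(i)] Assume that $\E[X_t^*\wedge1]>0$ for $t>0$, and that $\P(X_t^*>\eps)=o(\E[X_t^*\wedge1])$ as $t\to0$ for every $\eps>0$. Then $(|D|-Q_D^X(t))/L(t)\to1$ as $t\to0$. Every L\'evy process of unbounded variation satisfies these assumptions.
\item[\rm(ii)] If $D$ is $C^{1,1}$ and $X$ is any L\'evy process, then $|D|-Q_D^X(t)=L(t)+O(t)$.
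\end{enumerate}
\end{thm}

We turn to the proofs of the two theorems, beginning with the geometry. For a nonempty compact set $K\subset\R^d$, define
\[
V(K)=|\{x\in D:x+K\not\subset D\}|,\qquad h_K(v)=\max_{x\in K}x\cdot v .
\]
Thus $V(\{0,y\})=|D\setminus(D-y)|$. For a unit vector $e$, let $p_K(e)$ be the point of $K$ that maximizes $x\cdot e$. If there are several, take the first in lexicographic order.

\begin{lemma}\label{lemma:volume}
If $D$ is a bounded Lipschitz open set and $X$ is c\`adl\`ag, then $|D|-Q_D^X(t)=\E[V(K_t)]$. Moreover, if $A_0,A_1\subset B_\rho$ are nonempty compact sets and $y\in\R^d$, then
\begin{equation}\label{eqn:V Lipschitz}
|V(A_0\cup(y+A_1))-V(\{0,y\})|\le C\rho .
\end{equation}
In particular, $V(K)\le C\rho$ for $K\subset B_\rho$.
\end{lemma}
\pf
Fix a path, and let $F=\{x:x+K_t\subset\overline D\}$. For $x\in D$, the inclusion $x+K_t\subset D$ implies $\tau_D^{x+X}>t$ by right continuity, and $\tau_D^{x+X}>t$ implies $x\in F$. Suppose that $x\in F$ and $x+y\in\partial D$ for some $y\in K_t$. Since $F\subset\overline D-y$ and $D$ has an exterior cone at $x+y$, the point $x$ is not a density point of $F$. Such points $x$ form a null set by Lebesgue's density theorem, so Fubini's theorem gives the first claim.

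If $x\in D$ and both $x$ and $x+y$ are at distance more than $\rho$ from $\partial D$, then $x+A_0\subset D$, and $x+y+A_1\subset D$ exactly when $x+y\in D$. The other points of $D$ have total volume at most $C\rho$. This proves \eqref{eqn:V Lipschitz}, and $y=0$ gives the last claim.
\qed

Until the proof of Theorem \ref{thm:main} is complete, $D$ is $C^{1,1}$. For each $z$ satisfying \eqref{eqn:Weingarten}, define the quadratic form
\[
q_z(y)=\tfrac12\big(y\cdot W_zy-\kappa(z)(y\cdot\n(z))^2\big).
\]
It has trace zero, and $q_z(\n(z))=-\kappa(z)/2$.

\begin{lemma}\label{lemma:local}
There are $r_0\in(0,1]$ and, for $S$-a.e.\ $z$, functions $f_z(y)=y\cdot\n(z)+w_z(y)$ on $B_{r_0}$ such that
\begin{equation}\label{eqn:local}
V(K)=\int_{\partial D}\max_Kf_z\,S(\ud z)\quad\text{for all compact $K$ with }0\in K\subset B_{r_0}.
\end{equation}
Here $w_z(0)=0$, $\nabla w_z(0)=0$, and $\nabla w_z$ is Lipschitz uniformly in $z$. Moreover, for $S$-a.e.\ $z$, $\nabla w_z(y)=\nabla q_z(y)+o(|y|)$ as $y\to0$.
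\end{lemma}
\pf
Choose $r_0$ so small that $4r_0<R$, that $J_z\ge\frac12$ on $[-2r_0,2r_0]$, and that $\nabla b(x)\cdot\n(z)\ge\frac12$ whenever $z\in\partial D$ and $|x-z|\le4r_0$. Fix $z$ and write $\n=\n(z)$. For $y\in B_{r_0}$, the function $u\mapsto b(z-u\n+y)$ is strictly decreasing on $[-2r_0,2r_0]$ and differs from $-u$ by at most $|y|$. It therefore has a unique zero $u_z(y)$ there, and $|u_z(y)|\le|y|$. The implicit function theorem gives
\begin{equation}\label{eqn:grad u}
\nabla u_z(y)=\frac{\n(\zeta)}{\n(\zeta)\cdot\n},\qquad\zeta=z-u_z(y)\n+y\in\partial D.
\end{equation}
Hence $\nabla u_z(0)=\n$, and $u_z$ and $\nabla u_z$ are Lipschitz uniformly in $z$. Set
\[
f_z(y)=\int_0^{u_z(y)}J_z(u)\,\ud u .
\]
Then $f_z(0)=0$, and $\nabla f_z=J_z(u_z)\nabla u_z$ is uniformly Lipschitz and equals $\n$ at $0$.

Let $0\in K\subset B_{r_0}$. A point $x\in D$ with $x+K\not\subset D$ has the form $z-u\n(z)$ with $0<u\le r_0$. For a point of this form, $x+K\not\subset D$ if and only if $u\le\max_Ku_z$. Since $J_z>0$, the area formula gives \eqref{eqn:local}.

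Finally, $W_z(\zeta-z)=W_zy$ and $\n(\zeta)\cdot\n=1+O(|y|^2)$. So \eqref{eqn:Weingarten} and \eqref{eqn:grad u} yield $\nabla u_z(y)=\n+W_zy+o(|y|)$. Multiplying by $J_z(u_z(y))=1-\kappa(z)\,y\cdot\n+O(|y|^2)$, we obtain $\nabla f_z(y)=\n+\nabla q_z(y)+o(|y|)$.
\qed

A first consequence is that
\begin{equation}\label{eqn:first order}
\Big|V(K)-\int_{\partial D}h_K(\n)\,\ud S\Big|\le Cs^2\quad\text{whenever }0\in K\subset B_s .
\end{equation}
For $s\le r_0$ this follows from $|w_z(y)|\le C|y|^2$, and for $s>r_0$ both terms are $O(s)$. We now introduce the second-order remainders
\begin{align*}
\Delta(K)&=V(K)-\int_{\partial D}\big[h_K(\n(z))+q_z(p_K(\n(z)))\big]S(\ud z),\\
\EE_z(K)&=\max_Kf_z-h_K(\n(z))-q_z(p_K(\n(z)))\qquad(K\subset B_{r_0}).
\end{align*}
If $0\in K\subset B_s$, then $|\Delta(K)|\le Cs^2$. If also $s\le r_0$, then $\Delta(K)=\int_{\partial D}\EE_z(K)S(\ud z)$. For $0<s\le r_0$, let
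\[
\omega_z(s)=s+\sup_{0<|y|\le s}\frac{|\nabla w_z(y)-\nabla q_z(y)|}{|y|}.
\]
These functions are nondecreasing and uniformly bounded, and $\omega_z(0+)=0$ for $S$-a.e.\ $z$.

The maximizer $p_K(e)$ is not continuous in $e$, so $\EE_z(K)$ need not be $o(s^2)$ uniformly in $K\subset B_s$. The next lemma shows that it is after averaging over rotations. For a fixed unit vector $e$, put
\[
\beta_K(v)=h_K(e+v)-h_K(e)-v\cdot p_K(e)=\max_{x\in K}\,(x-p_K(e))\cdot(e+v).
\]
This is a nonnegative convex function of $v\in\R^d$.

\begin{lemma}\label{lemma:rotation}
Let $K\subset B_s$ be a random nonempty compact set with rotation invariant law, and let $e$ be a unit vector. Then the maximizer of $x\cdot e$ over $K$ is a.s.\ unique, and
\begin{equation}\label{eqn:defect}
\E[\beta_K(v)]\le\tfrac12s|v|^2,\qquad v\in\R^d.
\end{equation}
If $s\le r_0$, then for $S$-a.e.\ $z$,
\begin{equation}\label{eqn:one scale}
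\E|\EE_z(K)|\le C\omega_z(s)s^2 .
\end{equation}
\end{lemma}
\pf
For a fixed set, the support function is differentiable in almost every direction, and in such directions the maximizer is unique. Fubini's theorem and rotation invariance give the first claim. By invariance, $\E[h_K(v)]=\bar h|v|$ for a constant $\bar h\le s$. The vector $\E[p_K(e)]$ is fixed by all orthogonal maps that fix $e$, so it equals $\bar he$. Thus $\E[\beta_K(v)]=\bar h(|e+v|-1-v\cdot e)$. The last factor lies in $[0,|v|^2/2]$, which proves \eqref{eqn:defect}.

Now take $e=\n(z)$ and $p=p_K(e)$. For $x\in K$, the mean value theorem gives $f_z(x)-f_z(p)=(x-p)\cdot(e+v)$ for some $v$ with $|v|\le Cs$. A convex function on a cube attains its maximum at a vertex, so
\[
0\le\max_Kf_z-f_z(p)\le\sum_{v\in\{-Cs,Cs\}^d}\beta_K(v).
\]
By \eqref{eqn:defect}, the right side has mean $O(s^3)$. Also $|f_z(p)-h_K(e)-q_z(p)|=|w_z(p)-q_z(p)|\le\omega_z(s)s^2$. Since $s\le\omega_z(s)$, we obtain \eqref{eqn:one scale}.
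\qed

The following lemma is the key estimate. It applies to a range that consists of two clusters of size $\rho$ separated by a jump of length $r$. Once the remainder of the jump alone is subtracted, one factor $s$ in \eqref{eqn:one scale} can be replaced by $\rho$.

\begin{lemma}\label{lemma:clusters}
There is a bounded nondecreasing function $\Omega:[0,\infty)\to[0,\infty)$, depending only on $D$, with $\Omega(0+)=0$ and the following property. Let $r,\rho\ge0$. Let $A_0,A_1\subset B_\rho$ be random nonempty compact sets with $0\in A_0$, whose joint law is invariant under simultaneous rotations. Let $y=r\theta$, where $\theta$ is uniform on the unit sphere and independent of $(A_0,A_1)$. Then
\begin{align}
\big|\E\big[\Delta(A_0\cup(y+A_1))-\Delta(\{0,y\})\big]\big|&\le\Omega(r+\rho)\,(r+\rho)\,\rho,\label{eqn:clusters}\\
\big|\E[\Delta(\{0,y\})]\big|&\le\Omega(r)\,r^2.\label{eqn:one jump}
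\end{align}
\end{lemma}
\pf
Write $K=A_0\cup(y+A_1)$ and $s=r+\rho$. We may assume $s>0$. For a unit vector $e$, the variable $\theta\cdot e$ has density $\gamma(u)=c_d(1-u^2)^{(d-3)/2}$ on $(-1,1)$. This density is bounded and Lipschitz on $[-\frac12,\frac12]$. In particular,
\begin{equation}\label{eqn:band}
\P(|y\cdot e|\le2\rho)\le C\rho/s .
\end{equation}

Suppose first that $s>r_0$. The terms of $\Delta$ involving $V$ and $h$ change by $O(\rho)$ when $K$ is replaced by $\{0,y\}$; for $V$ this is \eqref{eqn:V Lipschitz}. If $|y\cdot\n|>2\rho$, then $|p_K(\n)-p_{\{0,y\}}(\n)|\le\rho$, so the term $q_z$ changes by $O(s\rho)$. Otherwise it changes by $O(s^2)$, and \eqref{eqn:band} applies. Thus the left side of \eqref{eqn:clusters} is at most $Cs\rho$.

For $s\le r_0$, we will prove that for $S$-a.e.\ $z$,
\begin{equation}\label{eqn:goal}
I:=\big|\E[\EE_z(K)-\EE_z(\{0,y\})]\big|\le C\omega_z(s)^{1/2}s\rho .
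\end{equation}
This suffices. Indeed, take $\Omega(s)=C\int_{\partial D}\omega_z(s)^{1/2}S(\ud z)$ for $0<s\le r_0$, and take $\Omega$ to be a large constant for $s>r_0$. Then $\Omega(0+)=0$ by dominated convergence, and \eqref{eqn:one jump} follows from \eqref{eqn:one scale} and the bound $|\Delta(\{0,y\})|\le Cr^2$.

Fix $z$ and drop it from the notation. Write $e=\n(z)$, $\omega=\omega_z(s)$ and $g=w-q$. Both $K$ and $\{0,y\}$ have rotation invariant laws, so \eqref{eqn:one scale} gives $I\le C\omega s^2$. This proves \eqref{eqn:goal} when $\rho\ge r/8$. When $\rho<r/8$, we claim that also
\begin{equation}\label{eqn:second bound}
I\le C(\rho^2+\omega s\rho).
\end{equation}
Since $\min(\rho^2,\omega s^2)\le\omega^{1/2}s\rho$, the two bounds together give \eqref{eqn:goal}.

To prove \eqref{eqn:second bound}, let $p=p_{A_1}(e)$ and $\delta=h_{A_0}(e)-h_{A_1}(e)$, so that $|\delta|\le2\rho<r/4$. Let $\beta=\beta_{A_1}(\nabla w(y))$. By independence and \eqref{eqn:defect}, $\E[\beta]\le Cr^2\rho$. Taylor's formula at $0$ and at $y$ gives
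\begin{align*}
\max_{A_0}f&=h_{A_0}(e)+O(\rho^2),\\
\max_{y+A_1}f&=f(y)+h_{A_1}(e+\nabla w(y))+O(\rho^2)\\
&=h_{A_0}(e)+(y\cdot e-\delta)+w(y)+\nabla w(y)\cdot p+\beta+O(\rho^2).
\end{align*}
Also $h_K(e)=h_{A_0}(e)+(y\cdot e-\delta)^+$. The point $p_K(e)$ equals $y+p$ if $y\cdot e>\delta$, and it lies in $A_0$ if $y\cdot e<\delta$. Hence, almost surely,
\[
q(p_K(e))=\big(q(y)+\nabla q(y)\cdot p\big)\1_{\{y\cdot e>\delta\}}+O(\rho^2).
\]
With the notation $k(x,v)=(x+v)^+-x^+-v\1_{\{x>0\}}$ for real $x$ and $v$, we obtain
\begin{align*}
\EE(K)&=k\big(y\cdot e-\delta,\,w(y)+\nabla w(y)\cdot p\big)+\big(g(y)+\nabla g(y)\cdot p\big)\1_{\{y\cdot e>\delta\}}+O(\rho^2+\beta),\\
\EE(\{0,y\})&=k\big(y\cdot e,\,w(y)\big)+g(y)\1_{\{y\cdot e>0\}} .
\end{align*}
We have $|\nabla g(y)\cdot p|\le\omega r\rho$ and $|g(y)|\le\omega r^2$, and the two indicators agree unless $|y\cdot e|\le2\rho$. By \eqref{eqn:band}, the terms involving $g$ contribute at most $C\omega r\rho$ to $I$.

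It remains to compare the terms involving $k$. The function $k(x,v)$ is $1$-Lipschitz in $v$, satisfies $0\le k\le|v|$, and vanishes when $|x|>|v|$. In both terms, the second argument is at most $C_1r^2$ in absolute value, where $C_1$ depends only on the Lipschitz bound in Lemma \ref{lemma:local}. By decreasing $r_0$ at the outset, we may assume $C_1r_0\le\frac14$. Condition on $(A_0,A_1)$ and on the direction $\varphi$ of the component of $\theta$ orthogonal to $e$, and put $y(u)=r(ue+\sqrt{1-u^2}\,\varphi)$. After a shift of the integration variable in the first term, the difference of the conditional means is
\[
\int_{|u|\le C_1r}\Big[k\big(ru,\,w(y(u'))+\nabla w(y(u'))\cdot p\big)\gamma(u')-k\big(ru,\,w(y(u))\big)\gamma(u)\Big]\ud u,\qquad u'=u+\frac\delta r .
\]
Here $u,u'\in[-\frac12,\frac12]$, so $|y(u')-y(u)|\le C\rho$ and $|\gamma(u')-\gamma(u)|\le C\rho/r$. The second arguments of $k$ therefore differ by $O(r\rho)$. As $k\le C_1r^2$, the integrand is $O(r\rho)$ and the integral is $O(r^2\rho)$. Since $r\le\omega$, collecting the estimates gives \eqref{eqn:second bound}.
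\qed

We now turn to the probabilistic part. Let $X$ be an isotropic L\'evy process, and let $X^\circ$ be obtained from it by deleting the jumps larger than $1$. Then $X^\circ$ is an isotropic L\'evy process and a martingale with moments of all orders. Let $K_t^\circ$ be its closed range up to time $t$ and $Y^\circ$ one of its coordinates. Put
\[
\mu(t)=\E\Big[\sup_{s\le t}Y_s^\circ\Big],\qquad m^\circ(t)=\E[(Y_t^\circ)^+],
\]
and define $N^\circ$ as in \eqref{def:MN} with $m^\circ$ in place of $m$. Bounding the norm by the sum of the one-sided suprema of the coordinates, we get
\begin{equation}\label{eqn:sup mu}
\E\Big[\sup_{s\le t}|X_s^\circ|\Big]\le2d\,\mu(t).
\end{equation}
The first identity in the next lemma is the classical formula of Kac \cite{Kac}. We include the standard factorization argument, since we need it for the whole position vector at the time of the maximum.

\begin{lemma}\label{lemma:fluctuation}
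For every unit vector $e$ and every quadratic form $q$ with trace zero,
\[
\mu(t)=\int_0^t\frac{m^\circ(u)}u\,\ud u,\qquad\E\big[q(p_{K_t^\circ}(e))\big]=2q(e)N^\circ(t).
\]
\end{lemma}
\pf
Fix $h>0$ and let $U_k=X^\circ_{kh}$. Let $p_n$ be the value of $U_k$ at the first index $k\in\{0,\dots,n\}$ that maximizes $U_k\cdot e$. Define finite measures by $a_0^\pm=\delta_0$ and, for $n\ge1$,
\begin{align*}
a_n^+&=\P(U_n\in\cdot\,,\ U_n\cdot e>U_k\cdot e\text{ for all }0\le k<n),\\
a_n^-&=\P(U_n\in\cdot\,,\ U_k\cdot e\le0\text{ for all }0\le k\le n).
\end{align*}
Splitting the walk at its first maximum gives
\[
\P(U_n\in\cdot)=\sum_{k=0}^na_k^+*a_{n-k}^-,\qquad\P(p_n\in\cdot)=\sum_{k=0}^na_{n-k}^-(\R^d)\,a_k^+ .
\]
Regard $a^\pm=\sum_n\lambda^na_n^\pm$ as formal power series over the convolution algebra of finite signed measures. The first identity says that $\log a^++\log a^-=\sum_{k\ge1}k^{-1}\lambda^k\P(U_k\in\cdot)$. The coefficients of $\log a^+$ are carried by $\{x\cdot e>0\}$, and those of $\log a^-$ by $\{x\cdot e\le0\}$. This determines both logarithms, and the second identity becomes
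\[
\sum_{n\ge0}\lambda^n\E[e^{i\xi\cdot p_n}]=\frac1{1-\lambda}\exp\Big(\sum_{k\ge1}\frac{\lambda^k}k\E\big[e^{i\xi\cdot U_k}-1;\,U_k\cdot e>0\big]\Big).
\]
By isotropy, $\E[U_k;U_k\cdot e>0]=m^\circ(kh)e$ and $\E[q(U_k);U_k\cdot e>0]=\frac12\E[q(U_k)]=0$. Differentiating each coefficient once and twice at $\xi=0$, we find
\begin{equation}\label{eqn:discrete}
\E[p_n\cdot e]=\sum_{k=1}^n\frac{m^\circ(kh)}k,\qquad\E[q(p_n)]=q(e)\sum_{j,k\ge1,\ j+k\le n}\frac{m^\circ(jh)\,m^\circ(kh)}{jk}.
\end{equation}

Take $h=t/n$ and let $n\to\infty$. The sets $\{U_0,\dots,U_n\}$ converge to $K_t^\circ$ in the Hausdorff metric. The maximizer over $K_t^\circ$ is a.s.\ unique, by Lemma \ref{lemma:rotation} applied conditionally on $\sup_{s\le t}|X_s^\circ|$. Hence $p_n\to p_{K_t^\circ}(e)$ a.s., and also in $L^2$ by dominated convergence. The sums in \eqref{eqn:discrete} are Riemann sums. They converge to the corresponding integrals because $m^\circ$ is continuous and $m^\circ(u)\le C\sqrt u$.
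\qed

Next we isolate the largest jump. Fix $t\in(0,1]$. List the jumps of $X^\circ$ in $[0,t]$ as $r_i\theta_i$, with times $T_i$, unit vectors $\theta_i$, and lengths $1\ge r_1\ge r_2\ge\cdots$. Equal lengths are ordered by time. If the list is finite, extend it with $r_i=0$, $T_i=t$ and independent uniform directions. Let $\FF=\sigma(r_i,T_i:i\ge1)$. Since $\nu$ is rotation invariant, the L\'evy--It\^o decomposition reads
\[
X_s^\circ=G_s+\sum_{i\ge1}r_i\theta_i\1_{\{T_i\le s\}},\qquad s\le t .
\]
Here the Gaussian part $G$, the $\sigma$-field $\FF$ and the $\theta_i$ are independent, and each $\theta_i$ is uniform on the sphere. Define
\[
X_s'=X_s^\circ-r_1\theta_1\1_{\{T_1\le s\}},\qquad\rho=\sup_{s\le t}|X_s'| .
\]

\begin{lemma}\label{lemma:moments}
For $0<t\le1$,
\[
\E\Big[(r_1+\rho)\rho+\sum_{i\ge2}r_i^2\Big]\le C\mu(t)^2,\qquad\E\Big[(r_1+\rho)^2\rho+\sum_{i\ge2}r_i^3\Big]\le Ct\mu(t).
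\]
\end{lemma}
\pf
Let $Z=2dat+\sum_ir_i^2$ be the quadratic variation of $X^\circ$ on $[0,t]$, summed over the coordinates, and let $\sigma=(Z-r_1^2)^{1/2}$. Given $\FF$, the process $X'$ is a martingale with quadratic variation $\sigma^2$ on $[0,t]$. The Burkholder--Davis--Gundy inequalities (\cite[Theorem 26.12]{Kallenberg}) and \eqref{eqn:sup mu} give
\[
\E[\rho^j\mid\FF]\le C\sigma^j\quad(j=1,2,3),\qquad\E[\sqrt Z]\le C\mu(t).
\]
Since $r_1,\sigma\le\sqrt Z$, the two expectations in the lemma are at most $C\E[\sqrt Z\sigma]$ and $C\E[Z\sigma]$, respectively.

Write $Z=Z'+Z''$, where $Z'$ and $Z''$ are the quadratic variations over the two halves of $[0,t]$. They are independent and identically distributed. One half does not contain the largest jump, so $Z'Z''\le Z\sigma^2$. Let $\E'$ denote conditional expectation given the lengths of the jumps but not their times. Both $Z$ and $\sigma$ are determined by these lengths, and under $\E'$ the jumps are assigned to the two halves by independent fair coins. Therefore
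\[
\E'[Z'Z'']=\tfrac14\big(Z^2-\E'[(Z'-Z'')^2]\big)=\tfrac14\Big(Z^2-\sum_ir_i^4\Big)\ge\tfrac14(Z^2-r_1^2Z)=\tfrac14Z\sigma^2 .
\]
As $Z'Z''\le\sqrt Z\sigma\sqrt{Z'Z''}$, it follows that $\sqrt Z\sigma\le4\E'[\sqrt{Z'Z''}]$. By independence,
\[
\E[\sqrt Z\sigma]\le4\big(\E[\sqrt{Z'}]\big)^2\le C\mu(t)^2
\]
and
\[
\E[Z\sigma]\le4\E\big[(\sqrt{Z'}+\sqrt{Z''})\sqrt{Z'Z''}\big]=8\E[Z']\,\E[\sqrt{Z''}]\le Ct\mu(t).
\]
\qed

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We first treat $X^\circ$. Let $A_0$ and $A_1$ be the closures of $\{X_s':0\le s<T_1\}$ and $\{X_s':T_1\le s\le t\}$. Then $K_t^\circ=A_0\cup(r_1\theta_1+A_1)$. Conditionally on $\FF$ and $\rho$, the law of $X'$ is rotation invariant, and $\theta_1$ is uniform and independent of $X'$. We may thus apply \eqref{eqn:clusters} conditionally on $\FF$ and $\rho$. Applying also \eqref{eqn:one jump} to the other jumps, conditionally on $\FF$, we get
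\[
\Big|\E[\Delta(K_t^\circ)]-\E\Big[\sum_{i\ge1}\Delta(\{0,r_i\theta_i\})\Big]\Big|\le\E\Big[\Omega(r_1+\rho)(r_1+\rho)\rho+\sum_{i\ge2}\Omega(r_i)r_i^2\Big].
\]
The sum on the left is absolutely integrable because $|\Delta(\{0,y\})|\le C|y|^2$. For any $\eta\in(0,1]$ we have $\Omega(s)\le\Omega(\eta)+Cs/\eta$. By Lemma \ref{lemma:moments}, the right side is $O(\eps_\eta(t))$, where
\[
\eps_\eta(t)=\Omega(\eta)\mu(t)^2+\eta^{-1}t\mu(t)+t^2
\]
and the implied constant does not depend on $\eta$.

Since $q_z$ is even and has trace zero, $q_z(y)\1_{\{y\cdot\n(z)>0\}}$ has mean zero on each sphere centered at $0$. The compensation formula for the jumps therefore gives
\[
\E\Big[\sum_{i\ge1}\Delta(\{0,r_i\theta_i\})\Big]=t\int_{|y|\le1}\Big(V(\{0,y\})-\int_{\partial D}(y\cdot\n)^+\ud S\Big)\nu(\ud y)=:t\,\PP^\circ .
\]
By isotropy, $\E[h_{K_t^\circ}(\n(z))]=\mu(t)$. By Lemma \ref{lemma:fluctuation}, $\E[q_z(p_{K_t^\circ}(\n(z)))]=-\kappa(z)N^\circ(t)$. Recalling the definition of $\Delta$, we conclude that
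\begin{equation}\label{eqn:truncated}
\E[V(K_t^\circ)]=|\partial D|\mu(t)+\PP^\circ t-\HH(D)N^\circ(t)+O(\eps_\eta(t)).
\end{equation}

We now restore the large jumps, as in the perturbation argument of \cite[Section 5]{GPS19} but keeping the term of order $t$. The process $X-X^\circ$ is compound Poisson and independent of $X^\circ$. It has no jump in $[0,t]$ with probability $1-O(t)$, and at least two with probability $O(t^2)$. If it has exactly one jump $y$, then $|V(K_t)-V(\{0,y\})|\le C\sup_{s\le t}|X_s^\circ|$ by \eqref{eqn:V Lipschitz}. Using \eqref{eqn:sup mu}, $V\le|D|$ and $\E[V(K_t^\circ)]\le C\mu(t)$, we obtain
\begin{equation}\label{eqn:large V}
\E[V(K_t)]=\E[V(K_t^\circ)]+t\int_{|y|>1}V(\{0,y\})\,\nu(\ud y)+O(t\mu(t)+t^2).
\end{equation}
Since $\chi$ is $1$-Lipschitz and $\chi(0)=0$, the same decomposition gives
\[
m(t)=\E[\chi(Y_t^\circ)]+ct+O(t\mu(t)+t^2),\qquad c=\int_{|y|>1}\chi(y_d)\,\nu(\ud y).
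\]
When $\chi(u)=u^+$, the event of two or more large jumps still contributes $O(t^2)$, because these jumps are then integrable. Next, $r_1\le1$ implies $(Y_t^\circ-1)^+\le(r_1+\rho-1)^+\le(r_1+\rho)^2\rho$. So Lemma \ref{lemma:moments} yields $0\le m^\circ(t)-\E[\chi(Y_t^\circ)]\le Ct\mu(t)$. As $\mu$ is nondecreasing,
\[
\frac{m(u)}u=\frac{m^\circ(u)}u+c+O(\mu(t)+t),\qquad0<u\le t\le1 .
\]
Integrating and using Lemma \ref{lemma:fluctuation}, we find
\begin{equation}\label{eqn:large MN}
M(t)=\mu(t)+ct+O(t\mu(t)+t^2),\qquad N(t)=N^\circ(t)+O(t\mu(t)+t^2).
\end{equation}
By the rotation invariance of $\nu$,
\[
\PP_X(D)=\PP^\circ+\int_{|y|>1}V(\{0,y\})\,\nu(\ud y)-c|\partial D| .
\]
Lemma \ref{lemma:volume} and \eqref{eqn:truncated}--\eqref{eqn:large MN} now give, for all $t,\eta\in(0,1]$,
\begin{equation}\label{eqn:final}
\Big||D|-Q_D^X(t)-|\partial D|M(t)-\PP_X(D)t+\HH(D)N(t)\Big|\le C\eps_\eta(t).
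\end{equation}

If $X$ has unbounded variation, so does $X^\circ$, and $t=o(\mu(t))$ by Lemma \ref{lemma:standard} and \eqref{eqn:sup mu}. Then $M(t)\sim\mu(t)$, and \eqref{eqn:MN} gives $\limsup_{t\to0}\eps_\eta(t)/N(t)\le8\Omega(\eta)$. Letting $\eta\to0$ proves \eqref{eqn:main}. If $X$ has bounded variation, then $\mu(t)\le t\int_{|y|\le1}|y|\nu(\ud y)$, so \eqref{eqn:final} with $\eta=1$ gives the remainder $O(t^2)$.
\qed

\noindent\textbf{Proof of Theorem \ref{thm:Lipschitz}.}
For a compact set $K\ni0$, let $s(K)=\max_{y\in K}|y|$ and $V_1(K)=\int_{\partial D}(h_K(\n)\wedge1)\ud S$. Then $L(t)=\E[V_1(K_t)]$ and $s(K_t)=X_t^*$. If $D$ is $C^{1,1}$, then $|V(K)-V_1(K)|\le C(s(K)^2\wedge1)$ by \eqref{eqn:first order} and the boundedness of $V$ and $V_1$. So (ii) follows from Lemmas \ref{lemma:standard} and \ref{lemma:volume}.

For (i), we first show that
\begin{equation}\label{eqn:uniform}
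\sup_{0\in K\subset B_s}|V(K)-V_1(K)|=o(s)\quad\text{as }s\to0 .
\end{equation}
Choose finitely many smooth functions $\zeta_j$ that sum to $1$ near $\partial D$, each compactly supported in an open set where $D$ is described by $x_d>\phi_j(\tilde x)$. Here $x=(\tilde x,x_d)$ in suitable orthonormal coordinates, and $\phi_j$ is Lipschitz. Let $s$ be small and $0\in K\subset B_s$. A point $x$ in the support of $\zeta_j$ satisfies $x\in D$ and $x+K\not\subset D$ if and only if
\[
\phi_j(\tilde x)<x_d\le\max_{y\in K}\big(\phi_j(\tilde x+\tilde y)-y_d\big).
\]
This interval has length $O(s)$. Integrating in $x_d$ gives
\[
V(K)=\sum_j\int\zeta_j(\tilde x,\phi_j(\tilde x))\max_{y\in K}\big(\phi_j(\tilde x+\tilde y)-\phi_j(\tilde x)-y_d\big)\,\ud\tilde x+O(s^2).
\]
The functions $s^{-1}\sup_{|\tilde y|\le s}|\phi_j(\tilde x+\tilde y)-\phi_j(\tilde x)-\nabla\phi_j(\tilde x)\cdot\tilde y|$ are bounded and tend to $0$ for a.e.\ $\tilde x$, by Rademacher's theorem. By dominated convergence, we may replace the maximum by $h_K((\nabla\phi_j(\tilde x),-1))$ at a cost $o(s)$ that is uniform in $K$. Since $(\nabla\phi_j,-1)\,\ud\tilde x=\n\,\ud S$, this proves \eqref{eqn:uniform}.

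Given $\eta>0$, there is thus $\eps>0$ such that
\begin{equation}\label{eqn:Lip error}
\big||D|-Q_D^X(t)-L(t)\big|\le\eta\,\E[X_t^*\wedge1]+(|D|+|\partial D|)\,\P(X_t^*>\eps).
\end{equation}
For a unit vector $\theta$, the divergence theorem gives $\int_{\partial D}\theta\cdot\n\,\ud S=0$ and $\int_{\partial D}(\theta\cdot z)(\theta\cdot\n(z))S(\ud z)=|D|$. Hence $\int_{\partial D}(\theta\cdot\n)^+\ud S\ge c_D:=|D|/(2\max_{z\in\partial D}|z|)$. Choosing $\theta$ with $s(K)\theta\in K$, we get $V_1(K)\ge c_D(s(K)\wedge1)$, and so $L(t)\ge c_D\E[X_t^*\wedge1]$. Divide \eqref{eqn:Lip error} by $L(t)$, and let $t\to0$ and then $\eta\to0$. This proves the limit in (i). The statement about L\'evy processes follows from Lemma \ref{lemma:standard}, which gives $\P(X_t^*>\eps)=O(t)$ for each fixed $\eps$.
\qed

\section{Examples}\label{section:examples}

We evaluate the expansion of Theorem \ref{thm:main} in several cases. In all of them, $D$ is a bounded $C^{1,1}$ open set.

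\begin{example}[Stable Process with $1<\alpha\le2$]
\begin{em}
Let $\psi(\xi)=\xi^\alpha$ and $\chi(u)=u^+$. Then $m(t)=\pi^{-1}\Gamma(1-\frac1\alpha)t^{1/\alpha}$, so that
\[
M(t)=\frac{\alpha\Gamma(1-\frac1\alpha)}\pi\,t^{1/\alpha},\qquad N(t)=\frac{t^{2/\alpha}}{2\sin^2(\frac\pi\alpha)\,\Gamma(1+\frac2\alpha)} .
\]
This proves \eqref{eqn:stable}. For $\alpha=2$ we have $\nu=0$, and the heat loss is $\frac2{\sqrt\pi}|\partial D|\sqrt t-\frac12\HH(D)t+o(t)$. These are the coefficients of \cite{vdBLG94}, here for $C^{1,1}$ boundaries. In the plane, $\HH(D)$ is $2\pi$ times the number of components of $D$ minus $2\pi$ times the number of holes. So for each $\alpha\in(1,2]$, the SHC determines the Euler characteristic of $D$.
\end{em}
\end{example}

\begin{example}[Cauchy Process]
\begin{em}
Let $\psi(\xi)=\xi$ and $\chi(u)=u^+\wedge1$. Then
\[
m(t)=\frac1\pi\int_0^1\arctan(t/u)\,\ud u=\frac t\pi\big(\log(1/t)+1\big)+O(t^3).
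\]
Hence $M(t)=\frac t\pi(\log(1/t)+2)+O(t^3)$ and $N(t)\sim\frac{t^2}{4\pi^2}\log^2(1/t)$. Therefore
\[
|D|-Q_D^X(t)=\frac{|\partial D|}\pi\,t\log\frac1t+\Big(\frac{2|\partial D|}\pi+\PP_X(D)\Big)t-\frac{\HH(D)+o(1)}{4\pi^2}\,t^2\log^2\frac1t .
\]
The first term on the right is the one found in \cite{PS22}.
\end{em}
\end{example}

\begin{example}[Stable Process with $\frac12<\alpha<1$]
\begin{em}
Let $\psi(\xi)=\xi^\alpha$, $\chi(u)=u^+\wedge1$ and $g_t(\xi)=(e^{-t\xi^\alpha}-1+t\xi^\alpha)\xi^{-2}$. By \eqref{eqn:Fourier} and the identity preceding it,
\[
m(t)=t\int_{\R^d}\chi(y_d)\,\nu(\ud y)-\frac1\pi\int_0^\infty g_t(\xi)(1-\cos\xi)\,\ud\xi .
\]
We have $\int_0^\infty g_t(\xi)\ud\xi=-\Gamma(1-\frac1\alpha)t^{1/\alpha}$. The function $g_t(\xi)=t^2\xi^{2\alpha-2}\int_0^1(1-v)e^{-vt\xi^\alpha}\ud v$ decreases to $0$ in $\xi$, so $|\int_0^\infty g_t(\xi)\cos\xi\,\ud\xi|\le\int_0^{3\pi/2}g_t(\xi)\ud\xi=O(t^2)$. Since $N(t)=O(t^2)$, the bounded variation case of Theorem \ref{thm:main} gives
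\[
|D|-Q_D^X(t)=t\int_{\R^d}|D\setminus(D-y)|\,\nu(\ud y)+\frac{\alpha\Gamma(1-\frac1\alpha)}\pi|\partial D|\,t^{1/\alpha}+O(t^2).
\]
The first coefficient is the fractional perimeter found in \cite{GPS19}. The surface area appears in the next term, with a negative coefficient.
\end{em}
\end{example}

\begin{example}[Jump Diffusion]
\begin{em}
Let $a>0$, and let $\nu$ be any rotation invariant L\'evy measure. Then $\psi(\xi)\sim a\xi^2$ as $\xi\to\infty$, and Corollary \ref{cor:RV} gives
\[
|D|-Q_D^X(t)=|\partial D|M(t)+\Big(\PP_X(D)-\frac a2\HH(D)\Big)t+o(t).
\]
In this case the renormalized perimeter and the curvature enter at the same order.
\end{em}
\end{example}

\begin{thebibliography}{99}

\bibitem{Val17} L. Acu\~na Valverde. Heat content for stable processes in domains of $\R^d$. \textit{J. Geom. Anal.} \textbf{27} (2017), 492--524.

\bibitem{vdBD89} M. van den Berg and E. B. Davies. Heat flow out of regions in $\R^m$. \textit{Math. Z.} \textbf{202} (1989), 463--482.

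\bibitem{vdBLG94} M. van den Berg and J.-F. Le Gall. Mean curvature and the heat equation. \textit{Math. Z.} \textbf{215} (1994), 437--464.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \textit{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CLL} A. Chambolle, S. Lisini and L. Lussardi. A remark on the anisotropic outer Minkowski content. \textit{Adv. Calc. Var.} \textbf{7} (2014), 241--266.

\bibitem{Federer} H. Federer. Curvature measures. \textit{Trans. Amer. Math. Soc.} \textbf{93} (1959), 418--491.

\bibitem{GPS19} T. Grzywny, H. Park and R. Song. Spectral heat content for L\'evy processes. \textit{Math. Nachr.} \textbf{292} (2019), 805--825.

\bibitem{Kac} M. Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \textit{Duke Math. J.} \textbf{21} (1954), 501--509.

\bibitem{Kallenberg} O. Kallenberg. \textit{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

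\bibitem{KR} M. Kiderlen and J. Rataj. On the (outer) Minkowski content with lower-dimensional structuring element. arXiv:2504.03339.

\bibitem{KP} K. Kobayashi and H. Park. A unified approach to the small-time behavior of the spectral heat content for isotropic L\'evy processes. arXiv:2306.11690.

\bibitem{LP} J. Lee and H. Park. Dichotomy in the small-time asymptotics of spectral heat content for L\'evy processes. arXiv:2502.08110.

\bibitem{P21} H. Park. Higher order terms of the spectral heat content for killed subordinate and subordinate killed Brownian motions related to symmetric $\alpha$-stable processes in $\R$. arXiv:2005.12845.

\bibitem{PS19} H. Park and R. Song. Small time asymptotics of spectral heat contents for subordinate killed Brownian motions related to isotropic $\alpha$-stable processes. arXiv:1804.03622.

\bibitem{PS22} H. Park and R. Song. Spectral heat content for $\alpha$-stable processes in $C^{1,1}$ open sets. \textit{Electron. J. Probab.} \textbf{27} (2022). arXiv:2007.02815.

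\bibitem{Roc} R. Roccaforte. Asymptotic expansions of traces for certain convolution operators. \textit{Trans. Amer. Math. Soc.} \textbf{285} (1984), 581--602.

\bibitem{Sarkar} R. Sarkar. Small time asymptotics of spectral heat content of isotropic processes. arXiv:2512.08595.

\bibitem{Sato} K. Sato. \textit{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Spitzer} F. Spitzer. A combinatorial lemma and its application to probability theory. \textit{Trans. Amer. Math. Soc.} \textbf{82} (1956), 323--339.

\bibitem{Widom} H. Widom. A theorem on translation kernels in $n$ dimensions. \textit{Trans. Amer. Math. Soc.} \textbf{94} (1960), 170--180.

\end{thebibliography}

\end{document}
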